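\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Maximum Principle Proof of the Asymptotics in the Dirichlet Problem
with Degeneration on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Freidlin and Koralov on the Dirichlet
problem for a small perturbation of an elliptic operator that degenerates on the
boundary. The limit of the solution is found by one comparison argument in a thin
layer, which is the same for attracting, neutral, and repelling boundaries. The
argument applies whenever the constant appearing in the theorem is defined. That
constant is shown to exist under an ellipticity condition implicit in the original
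proof. An example in the last section shows that the solutions may have no limit
if this condition is omitted.
\end{abstract}

\section{Introduction} \label{intro}

Consider a bounded domain $D \subset \mathbb{R}^d$, $d \geq 2$, with a connected
boundary $S$ of class $C^4$, and vector fields
$v_0,\dots,v_d,\tilde v_0,\dots,\tilde v_d \in C^3(\overline D)$. Identifying a
vector field with the derivative along it, put
\[
L = v_0 + \frac12 \sum_{i=1}^d v_i^2, \qquad
\tilde L = \tilde v_0 + \frac12 \sum_{i=1}^d \tilde v_i^2, \qquad
L^\varepsilon = L + \varepsilon^2 \tilde L .
\]
The standing assumptions are:

(a) at each point of $S$, the fields $v_0,\dots,v_d$ are tangent to $S$, and
$v_1,\dots,v_d$ span the tangent space;

(b) $v_1,\dots,v_d$ span $\mathbb{R}^d$ at each point of $D$;

(c) $\tilde v_1,\dots,\tilde v_d$ span $\mathbb{R}^d$ at each point of $\overline D$.

\noindent
Given $\psi \in C(S)$, we are interested in the limit, as $\varepsilon \downarrow 0$,
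of the solution to
\begin{equation} \label{dir}
L^\varepsilon u^\varepsilon = 0 ~~\text{in } D, \qquad
u^\varepsilon = \psi ~~\text{on } S.
\end{equation}
Equivalently, we ask where the diffusion generated by $L^\varepsilon$ leaves $D$.

Equations that degenerate on the boundary were studied, without a perturbation, by
Khasminskii \cite{Has}. Problem (\ref{dir}) is the subject of the paper \cite{FK1}
by Freidlin and Koralov. Their theorem says that $u^\varepsilon$ converges to a
constant $\overline u$, the value at infinity of the solution to an auxiliary problem
in the half-cylinder $S \times [0,\infty)$. Their proof uses estimates of hitting
probabilities, a lower bound on exit densities, and the closeness of the trajectories
of two diffusions. A repelling boundary is treated separately, with the help of a
conditioned process and a sum over excursions. The later papers \cite{FK2},
\cite{FK3}, \cite{KL} develop the probabilistic approach in the direction of
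metastability.

Our proof rests on the following observation. The maximum of $u^\varepsilon$ over a
surface parallel to $S$ can only decrease as the surface moves into the domain. This
fact can take the place of a boundary condition on the inner side of a layer of
width $R\varepsilon$. So it is enough to pass to the limit in such a layer with $R$
fixed, where the rescaled equation is a regular perturbation of a uniformly elliptic
one. The type of the boundary plays no role in the convergence. It is needed only to
match our formula for $\overline u$ with the definition in \cite{FK1}.

We use only textbook facts about uniformly elliptic equations, listed in
Section~\ref{aux}, and no result of \cite{FK1}. Several ideas are borrowed, however.
The rescaling, the auxiliary problem, and the Lyapunov function $g$ in (\ref{lyap})
come from \cite{FK1}. Our ratio $P_R\psi/P_R1$ is the analytic form of a conditional
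expectation used there in the repelling case. The use of Harnack's inequality to find
the limit of a solution, or of a ratio of two solutions, is classical; see Gilbarg
and Serrin \cite{GS} and Pinchover \cite{Pin}.

One point in the statement of \cite{FK1} (we refer to the arXiv version) needs care.
Besides (a)--(c), it is assumed there that a certain coefficient $\alpha$ is positive,
but the proof that $\overline u$ exists uses a stronger ellipticity property, which we
call (d). A hypothesis implying (d) is made explicitly in \cite{KL}. We prove that
$u^\varepsilon \to \overline u$ \emph{whenever $\overline u$ exists}, with neither
(d) nor $\alpha>0$ assumed, and that $\overline u$ exists under (d). We also show that
under $\alpha > 0$ alone both the existence of $\overline u$ and the convergence of
$u^\varepsilon$ can fail.

The result is formulated in Section~\ref{form}. The auxiliary problem is solved in
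Section~\ref{aux}, and the convergence is proved in Section~\ref{main}.
Section~\ref{rem}, which is not needed for the proof, contains the example.

\section{The operator near the boundary. Formulation of the main result} \label{form}

Let $\n(y)$ be the interior unit normal at $y \in S$. For small $\delta$, the formula
$x = y + z\n(y)$ defines $C^3$ coordinates $(y,z) \in S \times [0,\delta)$ near $S$,
with $z = \dist(x,S)$. Put $\z = z/\varepsilon$, and let $M^\varepsilon$ be the
operator $L^\varepsilon$ written in the coordinates $(y,\z)$. In these coordinates we
use the notation
\[
S_r = S \times \{r\}, \qquad Q_R = S \times [0,R].
\]
Write $v_i = v_i^y + v_i^z \partial_z$, where $v_i^y$ is the component along $S$, and
similarly for $\tilde v_i$. Define
\[
b_i(y) = \partial_z v_i^z(y,0), \qquad
V_i = v_i|_S + b_i(y)\, \z \partial_\z, \qquad
\rho(y) = \frac12 \sum_{i=1}^d \tilde v_i^z(y,0)^2,
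\]
and consider the following operator on $S \times [0,\infty)$:
\begin{equation} \label{opM}
M = V_0 + \frac12 \sum_{i=1}^d V_i^2 + \rho\, \partial_\z^2
  = L_y + (\z^2 \alpha + \rho)\, \partial_\z^2 + \z \beta\, \partial_\z
    + \z \mathcal{D}_y \partial_\z .
\end{equation}
Here $L_y$ is the restriction of $L$ to $S$, and, on $S$,
\[
\alpha = \frac12 \sum_{i=1}^d b_i^2, \qquad
\beta = b_0 + \frac12 \sum_{i=1}^d (v_i b_i + b_i^2), \qquad
\mathcal{D}_y = \sum_{i=1}^d b_i v_i .
\]

\begin{lemma} \label{coef}
The operator $M$ is elliptic and has $C^1$ coefficients. As
$\varepsilon \downarrow 0$, the coefficients of $M^\varepsilon$ converge to those of
$M$ uniformly on each $Q_R$.
\end{lemma}

\begin{proof}
The components of all the fields are $C^2$ in $(y,z)$. The function
$v_i^z = \langle v_i, \n \rangle$ is $C^3$ and vanishes at $z=0$ by (a). Hence
$V_i \in C^2$ and, in $C^1(Q_R)$,
\begin{align*}
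v_i &= v_i^y(y,\varepsilon \z)
       + \varepsilon^{-1} v_i^z(y,\varepsilon \z)\, \partial_\z
       \longrightarrow V_i, \\
\varepsilon \tilde v_i &= \varepsilon \tilde v_i^y(y,\varepsilon \z)
       + \tilde v_i^z(y,\varepsilon \z)\, \partial_\z
       \longrightarrow \tilde v_i^z(y,0)\, \partial_\z .
\end{align*}
This gives the convergence. Ellipticity holds because $\rho>0$ by (c), while
$V_1,\dots,V_d,\partial_\z$ span the tangent space by (a).
\end{proof}

By (a), $L_y$ is elliptic on $S$. Let $\pi$ be its invariant probability measure,
and let $\bar\alpha = \int_S \alpha\, d\pi$, $\bar\beta = \int_S \beta\, d\pi$. As in
\cite{FK1}, the boundary is called attracting, neutral, or repelling according as
$\bar\alpha - \bar\beta$ is positive, zero, or negative. The condition mentioned in
the introduction is:

(d) for each $y \in S$, the vectors $(v_i(y), b_i(y))$, $1 \leq i \leq d$, span
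$T_yS \times \mathbb{R}$.

\noindent
It says that $M$ remains elliptic for $\z>0$ when the term $\rho\,\partial_\z^2$ is
removed. This is equivalent to the uniform ellipticity of $M$ in the variables
$(y, \ln \z)$, $\z \geq 1$, which is used in the proof of Lemma~2.2(c) of \cite{FK1}.
Condition (d) implies that $\alpha>0$, and the converse holds if $\mathcal{D}_y = 0$.

Let $\mathcal{C}$ be the space of bounded continuous functions on $S \times [0,\infty)$
that are $C^2$ for $\z>0$. The next lemma, proved in Section~\ref{aux}, defines the
limiting constant.

\begin{lemma} \label{half}
{\rm (i)} If $\bar\alpha \geq \bar\beta$, then exactly one $u \in \mathcal{C}$ satisfies
\[
Mu = 0 ~~\text{for } \z>0, \qquad u = \psi ~~\text{on } S_0.
\]

{\rm (ii)} If $\bar\alpha < \bar\beta$, then exactly one $h \in C^2(S \times [0,\infty))$
satisfies
\[
Mh = 0, \qquad h = 1 ~~\text{on } S_0, \qquad \lim_{r \to \infty} \max_{S_r} |h| = 0,
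\]
and exactly one $u \in \mathcal{C}$ satisfies
\[
M(hu) = 0 ~~\text{for } \z>0, \qquad u = \psi ~~\text{on } S_0.
\]

{\rm (iii)} In both cases, the limits
\[
u_- = \lim_{r \to \infty} \min_{S_r} u, \qquad u_+ = \lim_{r \to \infty} \max_{S_r} u
\]
exist. They are equal if {\rm (d)} holds.
\end{lemma}

The equality $u_- = u_+$ means that $u(y,\z)$ tends to a constant as $\z \to \infty$,
uniformly in $y$. This constant is the number $\overline u$ of \cite{FK1}, so the
following result contains Theorem~2.3 of that paper.

\begin{theorem} \label{thm}
Let $u^\varepsilon$ solve {\rm (\ref{dir})}. For every compact $K \subset D$,
\[
u_- \leq \liminf_{\varepsilon \downarrow 0} \min_K u^\varepsilon
    \leq \limsup_{\varepsilon \downarrow 0} \max_K u^\varepsilon \leq u_+ .
\]
Thus $u^\varepsilon \to \overline u$ uniformly on compact subsets of $D$ whenever
$\overline u$ exists and, in particular, whenever {\rm (d)} holds.
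\end{theorem}

\section{The auxiliary problem in the half-cylinder} \label{aux}

Let $A$ be a uniformly elliptic operator with $C^1$ coefficients and no zero-order
term in the closure of a bounded domain $G$ with a $C^3$ boundary. We use the
following facts from \cite{GT}. They apply to finite cylinders over $S$, since these
are diffeomorphic to layers in $D$.

\begin{itemize}
\item \emph{Maximum principle} (Theorems 3.1, 3.5). If
$w \in C^2(G) \cap C(\overline G)$ and $Aw \geq 0$, then $w$ attains its maximum on
$\partial G$, and only there unless $w$ is constant.

\item \emph{Schauder theory} (Theorems 6.13, 6.14, Corollary 6.3). The Dirichlet
problem for $Aw=0$ with continuous data has a unique solution in
$C^{2,1/2}_{\rm loc}(G) \cap C(\overline G)$. It lies in $C^{2,1/2}(\overline G)$ if
the data are $C^{2,1/2}$. Uniformly bounded families of solutions are precompact in
$C^2_{\rm loc}(G)$.

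\item \emph{Harnack's inequality} (Corollary 8.21). For compact $K \subset G$,
non-negative solutions satisfy $\max_K w \leq C \min_K w$, where $C$ depends only on
$K$, $G$, the ellipticity constant, and the $C^1$ norms of the coefficients.
\end{itemize}
We also use the Fredholm alternative on $S$: if $f \in C^1(S)$ and
$\int_S f\, d\pi = 0$, then $L_y \phi = f$ has a solution $\phi \in C^2(S)$.

For $f \in C(S)$, let $P_R f$ be the solution of $Mw = 0$ in $Q_R$ that equals $f$ on
$S_0$ and $0$ on $S_R$.

\begin{lemma} \label{exh}
As $R \to \infty$, $P_R f$ converges, uniformly on each $Q_r$, to a function
$Pf \in \mathcal{C}$ such that $M Pf = 0$ for $\z>0$ and $Pf = f$ on $S_0$. Moreover,
$P1 > 0$ and $|Pf| \leq \max|f| \cdot P1$.
\end{lemma}

\begin{proof}
By linearity, it suffices to prove the convergence for $f \geq 0$. Then, by the
maximum principle, $P_R f$ increases with $R$ and is at most $\max f$. So it converges
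to a solution, in $C^2_{\rm loc}$ for $\z>0$. The convergence is uniform on $S_r$ and
trivial on $S_0$, hence uniform on $Q_r$. The maximum principle also gives $P_R 1 > 0$
for $\z<R$ and $|P_R f| \leq \max|f| \cdot P_R 1$.
\end{proof}

For every type of boundary, we now \emph{define}
\[
h = P1, \qquad u = \frac{P\psi}{h} \in \mathcal{C}.
\]
For a constant $m$, the functions $P_R(\psi - m)$ converge to $h(u-m)$. Therefore,
\begin{equation} \label{key}
\text{if $u<m$ on $S_r$, then $P_R(\psi - m) < 0$ on $S_r$ for all large $R$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{half}]
We first prove (iii) for the function $u$ just defined, and then check that $h$ and
$u$ are the functions described in (i) and (ii).

(iii) Let $m_+(r) = \max_{S_r} u$ and $m_-(r) = \min_{S_r} u$. If $m > m_+(r)$ and $R$
is large, then $P_R(\psi - m) \leq 0$ between $S_r$ and $S_R$, by (\ref{key}) and the
maximum principle. Letting $R \to \infty$, we get $u \leq m$ for $\z \geq r$. Thus
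$m_+$ is non-increasing. Similarly, $m_-$ is non-decreasing, so the limits
$u_- \leq u_+$ exist.

Assume (d). The substitution $\z \mapsto r\z$ preserves the fields $V_i$ and replaces
$\rho$ by $\rho/r^2$ in (\ref{opM}). On $S \times [1,3]$, the resulting operators are
uniformly elliptic and have coefficients bounded in $C^1$, uniformly in $r \geq 1$.
So non-negative solutions of $Mw=0$ in $S \times (r,3r)$ satisfy Harnack's inequality
on $S_{2r}$ with a constant $C$ independent of $r \geq 1$. Applying it to the
solutions $h\,(m_+(r) - u)$ and $h$, and dividing, we obtain
\[
m_+(r) - m_-(2r) \leq C^2 \big( m_+(r) - m_+(2r) \big).
\]
As $r \to \infty$, this becomes $u_+ - u_- \leq 0$.

For (i) and (ii), take $\phi$ with
$L_y \phi = \alpha - \beta - (\bar\alpha - \bar\beta)$. By (\ref{opM}),
\begin{equation} \label{lyap}
g = \phi(y) + \ln \z \quad \text{satisfies} \quad
Mg = \bar\beta - \bar\alpha - \rho\, \z^{-2}.
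\end{equation}

(i) Here $Mg \leq 0$. Suppose that $w \in \mathcal{C}$, $Mw = 0$, and $w=0$ on $S_0$.
For $\eta, r>0$, the function $w - \eta g$ is a subsolution that tends to $-\infty$ as
$\z \to \infty$. Hence $w - \eta g \leq \max_{S_r}(w - \eta g)$ for $\z \geq r$.
Letting $\eta \downarrow 0$ and then $r \downarrow 0$ gives $w \leq 0$. The same holds
for $-w$, which proves uniqueness. In particular, $h \equiv 1$, and $u = P\psi$ is the
solution.

(ii) For $\lambda>0$,
\[
M e^{-\lambda g} = \lambda e^{-\lambda g} \Big( \bar\alpha - \bar\beta
 + (1+\lambda) \rho\, \z^{-2} + \frac{\lambda}{2} \sum_{i=1}^d (v_i \phi + b_i)^2 \Big).
\]
Fix $\lambda$ so small and $r$ so large that this is negative for $\z \geq r$, and $C$
such that $Ce^{-\lambda g} \geq 1$ on $S_r$. Then $P_R 1 \leq C e^{-\lambda g}$ between
$S_r$ and $S_R$ for all $R>r$, and so $h = O(\z^{-\lambda})$. By Schauder theory in
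$Q_1$, $h$ is $C^2$ up to $S_0$. Thus $h$ and $u$ solve the stated problems. The
difference of two candidates for $h$, or for $hu$, is a solution that vanishes on
$S_0$ and at infinity, so it is zero by the maximum principle.
\end{proof}

\section{Proof of the main result} \label{main}

For $\varepsilon R < \delta$, define $P_R^\varepsilon f$ in the same way as $P_R f$,
with $M^\varepsilon$ in place of $M$. We need the usual continuous dependence of the
solution on the coefficients.

\begin{lemma} \label{stab}
For fixed $R$ and $f \in C(S)$, $P_R^\varepsilon f \to P_R f$ uniformly on $Q_R$ as
$\varepsilon \downarrow 0$.
\end{lemma}

\begin{proof}
Neither $P_R$ nor $P^\varepsilon_R$ increases the supremum norm, so we may assume that
$f \in C^3(S)$. Then $P_R f \in C^2(Q_R)$, and
$\eta_\varepsilon = \max_{Q_R} |M^\varepsilon P_R f| \to 0$ by Lemma~\ref{coef}. Since
$\rho>0$, there is $k>0$ such that $M e^{k\z} \geq 2$ on $Q_R$, and hence
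$M^\varepsilon e^{k\z} \geq 1$ for small $\varepsilon$. The functions
$\eta_\varepsilon e^{k\z} \pm (P_R^\varepsilon f - P_R f)$ are then subsolutions for
$M^\varepsilon$, which gives $|P_R^\varepsilon f - P_R f| \leq \eta_\varepsilon e^{kR}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take any $m > u_+$, and fix $r>0$ such that $u<m$ on $S_r$. By (\ref{key}) and
Lemma~\ref{stab}, we can fix $R>r$ such that, for all small $\varepsilon$,
\[
w^\varepsilon := P_R^\varepsilon(\psi - m) < 0 \quad \text{on } S_r .
\]
Let $\mu = \max_{S_r} (u^\varepsilon - m)$. The surface $S_r$ bounds the domain
$D^\varepsilon = \{x \in D: \dist(x,S) > r\varepsilon\}$. By the maximum principle,
$u^\varepsilon - m \leq \mu$ in $D^\varepsilon$ and, in particular, on $S_R$.

The function $u^\varepsilon - m - w^\varepsilon$ is annihilated by $M^\varepsilon$ in
$Q_R$, vanishes on $S_0$, and is at most $\mu$ on $S_R$. So it is at most
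$\max(\mu,0)$ in $Q_R$. Evaluating it at a point of $S_r$ where
$u^\varepsilon - m = \mu$, and using $w^\varepsilon<0$, we get
\[
\mu < \max(\mu, 0).
\]
Hence $\mu<0$, and so $u^\varepsilon < m$ in $D^\varepsilon$. Since
$K \subset D^\varepsilon$ for small $\varepsilon$, and $m>u_+$ was arbitrary, the upper
bound follows. Replacing $\psi$ by $-\psi$ gives the lower bound.
\end{proof}

\section{Remarks and an example} \label{rem}

Assumption (b) was never used. Also, $K$ may be replaced in Theorem~\ref{thm} by the
set $\{x \in D: \dist(x,S) \geq \varepsilon\, r(\varepsilon)\}$ for any
$r(\varepsilon) \to \infty$ with $\varepsilon\, r(\varepsilon) \to 0$, since this set
lies in $D^\varepsilon$ for small $\varepsilon$.

We now show that (d) cannot be replaced by the condition $\alpha>0$. Let $D$ be the
unit disc, $y$ the polar angle, and $z = 1-|x|$. Take smooth fields $e_1, e_2$ on
$\overline D \setminus \{0\}$, linearly independent for $0<z<1$, with
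\[
e_1 = \partial_y + z \partial_z, \qquad e_2 = z^2 \partial_z
\qquad \text{for } z \leq 1/2,
\]
and $e_1 = |x|^{-1}\partial_y$, $e_2 = \partial_z$ near the origin. (Linear
interpolation of the coefficients preserves independence.) The fields
\[
v_1 = -\sin y\; e_1 - \cos y\; e_2, \qquad v_2 = \cos y\; e_1 - \sin y\; e_2
\]
are the Cartesian coordinate fields near the origin, so they are smooth in
$\overline D$. Let $v_0$ be smooth and equal to $-e_1/2$ for $z \leq 1/2$, and let
$\tilde L = \Delta/2$. Then (a)--(c) hold. For $z \leq 1/2$, we have
$v_1^2 + v_2^2 = e_1^2 + e_2^2 - e_2$, and thus
\begin{equation} \label{ex}
\begin{split}
2L^\varepsilon = {}& \Big[ \partial_y^2 - \partial_y + 2z\, \partial_y \partial_z
   + (z^2 + \varepsilon^2)\, \partial_z^2 \Big] \\
& + z^4 \partial_z^2 - \Big( z^2 - 2z^3 + \frac{\varepsilon^2}{1-z} \Big) \partial_z
   + \frac{\varepsilon^2}{(1-z)^2}\, \partial_y^2 .
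\end{split}
\end{equation}
The operator in square brackets is $2M$, written in the variable $z = \varepsilon\z$.
So $\alpha \equiv 1/2$, $\beta \equiv 0$, and the boundary is attracting.

Direct substitution shows that $M$ annihilates $e^{iy}(\z \pm i)^{1-i}$, where $i$ is
now the imaginary unit and principal branches are used. Put
$u = \operatorname{Re}\, (e^{iy} F(\z))$, where
\[
F(\z) = \frac{(\z+i)^{1-i} - (\z-i)^{1-i}}{2i(1-i)}
      = \frac12 \int_{-1}^1 (\z + it)^{-i}\, dt .
\]
The function $F$ is smooth on $[0,\infty)$, with $F^{(k)} = O((1+\z)^{-k})$ for
$k \geq 0$. Hence $u$ is the solution in Lemma~\ref{half}(i) for $\psi = u(\cdot,0)$.
But
\[
u(y,\z) = \cos(y - \ln \z) + O(1/\z) \quad \text{as } \z \to \infty,
\]
so $\overline u$ does not exist.

The solutions $u^\varepsilon$ do not converge either. Let
$U^\varepsilon(y,z) = u(y,z/\varepsilon)$. For $z, \varepsilon \leq 1/2$, formula
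(\ref{ex}) and the bounds on $F^{(k)}$ give
\[
|L^\varepsilon U^\varepsilon| \leq C (z+\varepsilon), \qquad
L^\varepsilon \sqrt{z+\varepsilon} \leq -\frac{1}{16} \sqrt{z+\varepsilon}.
\]
The difference $u^\varepsilon - U^\varepsilon$ is uniformly bounded and vanishes at
$z=0$. By the maximum principle in the annulus $0 \leq z \leq 1/2$, we get
$|u^\varepsilon - U^\varepsilon| \leq C' \sqrt{z+\varepsilon}$, with $C'$ independent
of $\varepsilon$. Therefore, for fixed $z \in (0,1/2]$,
\[
\limsup_{\varepsilon \downarrow 0}
\big| u^\varepsilon(y,z) - \cos(y - \ln z + \ln \varepsilon) \big| \leq C' \sqrt z ,
\]
and $u^\varepsilon(y,z)$ has no limit if $C'\sqrt z < 1$.

\end{document}
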